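\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
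\numberwithin{equation}{section}

\begin{document}
\title[Atkin--Lehner quotients with isomorphic torsion]{Quotients of modular and Shimura curves whose Jacobians have isomorphic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\v zaga, P\u adurariu and Saia showed that only finitely many pairs of distinct Atkin--Lehner quotients $X_0^D(N)/W$ of squarefree level have isogenous Jacobians. We prove that finiteness persists when isogeny is weakened to an isomorphism of $\ell$-torsion Galois modules for a single odd prime $\ell$, which may vary with the pair. In particular, these Jacobians satisfy the analogue of the Frey--Mazur conjecture, with a bound independent of the dimension. For quotients of $X_0(N)$ we find the optimal bound: isomorphic $\ell$-torsion for one prime $\ell\geq5$ forces an isogeny.
\end{abstract}
\maketitle

\section{Introduction}

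The Frey--Mazur conjecture, which goes back to a question in \cite{Maz78}, predicts that an elliptic curve over $\Q$ is determined up to isogeny by the Galois module of its $\ell$-torsion once the prime $\ell$ exceeds an absolute constant. Bakker--Tsimerman \cite{BT16} proved an analogue over complex function fields. In this work we consider the same question for a family of abelian varieties over $\Q$ of unbounded dimension, the Jacobians of Atkin--Lehner quotients of modular and Shimura curves.

By a \textbf{triple} $(D,N,W)$ we mean the discriminant $D\geq1$ of an indefinite quaternion algebra over $\Q$, a squarefree $N\geq1$ prime to $D$, and a subgroup $W$ of the Atkin--Lehner group of $X_0^D(N)$. Here $X_0^1(N)=X_0(N)$. Given two triples, we write
\[ J_i=\Jac\bigl(X_0^{D_i}(N_i)/W_i\bigr),\qquad i=1,2. \]
Ad\v zaga--P\u adurariu--Saia \cite[Theorem 1.1]{APS} proved that $J_1$ and $J_2$ are geometrically isogenous for only finitely many pairs of distinct triples, and that they are then isogenous over $\Q$. They list the pairs of genus at least $2$, all of which have $D_iN_i\leq4290$. Their proof rests on the classification, due to P\u adurariu--Park--Voight \cite{PPV}, of the sign patterns that admit no newform.

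An isogeny over $\Q$ gives $J_1[\ell]\cong J_2[\ell]$ for almost all $\ell$. An isomorphism for one prime $\ell$ is a weaker condition, even within this family.
\begin{itemize}
\item The elliptic curves $X_0(15)$ and $X_0(21)$ both have all their $2$-torsion rational. The elliptic curves $X_0(14)$ and $X_0(19)$ both have $3$-torsion $\Z/3\Z\oplus\mu_3$.
\item The Jacobian of $X_0^6(13)$ is isogenous to $E\colon y^2+xy=x^3+x^2-19x+685$, of discriminant $-2^{16}\cdot3^5\cdot13$. The module $E[5]$ is unramified at $3$, and it is irreducible because $E$ is semistable and $\#E(\F_7)=4$. By level lowering \cite{Rib90}, it is the $5$-torsion of $X_0(26)/\langle w_2\rangle$ or of $X_0(26)/\langle w_{13}\rangle$.
\end{itemize}
Our first main result says that all odd primes together produce only finitely many such coincidences.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $L_0$ with the following property. Let $(D_1,N_1,W_1)$ and $(D_2,N_2,W_2)$ be distinct triples. If $J_1[\ell]\cong J_2[\ell]$ as $G_\Q$-modules for some odd prime $\ell$, then $\max\{D_1N_1,D_2N_2\}\leq L_0$.
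\end{theorem}

The prime $\ell$ may divide the levels, the torsion modules may have Eisenstein constituents, and the isomorphism need not respect the Weil pairings. Theorem~\ref{thm:main} contains the finiteness assertion of \cite[Theorem 1.1]{APS}, although we have not computed $L_0$. Comparing traces of Frobenius shows that a fixed non-isogenous pair has isomorphic $\ell$-torsion for only finitely many $\ell$. We therefore obtain the following.

\begin{corollary}
There is an absolute constant $\ell_0$ such that, for any two triples and any prime $\ell>\ell_0$, an isomorphism $J_1[\ell]\cong J_2[\ell]$ implies that $J_1$ and $J_2$ are isogenous over $\Q$.
\end{corollary}

For modular curves we determine the exact range of $\ell$. The first examples above show that it cannot be enlarged.

\begin{theorem}\label{thm:modular}
Let $D_1=D_2=1$. If $J_1[\ell]\cong J_2[\ell]$ as $G_\Q$-modules for some prime $\ell\geq5$, then $J_1$ and $J_2$ are isogenous over $\Q$. In particular, if the triples are distinct and the genus is at least $2$, then $\max\{N_1,N_2\}\leq4290$ and the pair appears in the tables of \cite{APS}.
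\end{theorem}

The argument of \cite{APS} separates two Jacobians by means of a newform that occurs in only one of them. Modulo $\ell$ this is not enough, since that newform may be congruent to a form with another level or other signs. We look instead for an indecomposable direct summand of $J_1[\ell]$ that is ramified at many primes simultaneously. Such a summand remembers its signs at those primes. If none exists, we show that the monodromy pairing on the new part of a Brandt module vanishes modulo $\ell$, up to an Eisenstein error. We then contradict this by constructing two new vectors whose pairing is a power of $2$.

Several ingredients have earlier sources. Passing between definite and indefinite algebras through character groups is Ribet's method \cite{Rib90}, as developed by Ribet--Takahashi \cite{RT97} and Helm \cite{Hel07}. Our new vectors are sums of Gross's special points \cite{Gro87}. They are new for the reason that produces exceptional zeros in \cite{BD96}, and their pairing is an instance of the type of formula found by Gross--Kohnen--Zagier \cite{GKZ87}. Theorem~\ref{thm:modular} uses Mazur's $q$-expansion argument for multiplicity one \cite{Maz77}, with Atkin--Lehner involutions in place of the operators $U_p$, as in work of Ohta \cite{Oht14}.

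Section~\ref{sec:background} collects background, and Section~\ref{sec:modular} proves Theorem~\ref{thm:modular}. The new vectors are constructed in Section~\ref{sec:pairing} and the ramified summands in Section~\ref{sec:summands}. Theorem~\ref{thm:main} is proved in three cases in Section~\ref{sec:proof}, and Section~\ref{sec:questions} records what remains open.

\section{Background}\label{sec:background}

Throughout, $\ell$ is an odd prime, $L$ is squarefree, and $\omega(L)$ is the number of its prime factors. A \textbf{summand} is a direct summand as a $G_\Q$-module. We write $G_p$ for a decomposition group, $\phi_p\in G_p$ for an arithmetic Frobenius element, $c$ for a complex conjugation, and $\chi_\ell$ for the cyclotomic character, with reduction $\bar\chi_\ell$. Terms $o(1)$ refer to $L\to\infty$. All estimates are effective, and uniform in $\ell$ and in the sign patterns.

\subsection{Newforms and sign patterns}

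A \textbf{sign pattern} in level $L$ is a family $\eps=(\eps_p)_{p\mid L}$ of signs. We view it as a character of the Atkin--Lehner group $W_0=\{w_m:m\mid L\}$, and we restrict it to divisors of $L$ without comment. For $m\mid L$, let $\delta_m$ be the pattern that is $-1$ exactly at the primes dividing $m$.

For any factorization $L=DN$, let $\cF^\eps(D,N)$ be the set of weight $2$ newforms $f$ over $\overline\Q_\ell$ of level $\Gamma_0(M_f)$, with $D\mid M_f\mid L$, whose Atkin--Lehner signs agree with $\eps$. Martin's formula \cite[Propositions 1.4 and 3.2]{Mar18} and the usual upper bound for class numbers give
\begin{equation}\label{eq:dim}
\#\cF^\eps(D,N)=h(D,N)+O(L^{1/2+o(1)}),\qquad h(D,N)=\frac1{12}\prod_{p\mid D}\frac{p-1}2\prod_{p\mid N}\frac{p+1}2 .
\end{equation}

Let $\rho_f$ be the $\ell$-adic representation of $f$ and $\bar\rho_f$ its semisimplified reduction. If $p\mid M_f$, then $\rho_f|_{G_p}$ is an extension of $\lambda_p$ by $\lambda_p\chi_\ell$, where $\lambda_p$ is unramified and $\lambda_p(\phi_p)=-\eps_p$. If $f$ is ordinary at $\ell$, then $\bar\rho_f|_{G_\ell}$ has a unique unramified constituent, on which Frobenius acts by $a_\ell(f)$. Otherwise $\bar\rho_f|_{G_\ell}$ is irreducible \cite[Theorems 2.5 and 2.6]{Edi92}. If $\bar\rho_f$ is reducible, then it equals $1\oplus\bar\chi_\ell$, and we call $f$ \textbf{Eisenstein}.

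Suppose that $\omega(D)$ is even. Let $J^\eps(D,N)$ be the largest abelian subvariety of $\Jac(X_0^D(N))$ on which $W_0$ acts by $\eps\delta_D$. Let $H^\eps(D,N)$ be its $\ell$-adic Tate module and $V^\eps(D,N)$ its $\ell$-torsion. By Ribet's isogeny (see \cite[\S2]{APS}), $H^\eps(D,N)\otimes\overline\Q_\ell$ is the sum of the $\rho_f$ with $f\in\cF^\eps(D,N)$, each occurring once. Since $\ell$ is odd, the Weil pairing $(\,,)$ is perfect on $H^\eps(D,N)$, and
\begin{equation}\label{eq:decomp}
J_i[\ell]\cong\bigoplus_{\eps\in\cE_i}V^\eps(D_i,N_i),\qquad \cE_i=\{\eps:\eps\delta_{D_i}\text{ is trivial on }W_i\}.
\end{equation}
The set $\cE_i$ contains $\delta_{D_i}$ and is a coset of a subgroup of index $\#W_i$.

For $p\mid N$, let $\pi_1$ and $\pi_2=\pi_1w_p$ be the degeneracy maps to level $N/p$. On the $\eps$-parts, put $\alpha=\pi_1^*+\eps_p\pi_2^*$ and $\beta=\pi_{1*}$. Then $\alpha$ is adjoint to $2\beta$, and
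\[ \beta\alpha=u_p:=p+1+\eps_pT_p . \]

\subsection{Brandt modules}

We refer to \cite{Gro87,BD96,Voi21} for this material. Let $L=\Delta M$ with $\omega(\Delta)$ odd, and let $R$ be an Eichler order of level $M$ in the definite quaternion algebra $B$ of discriminant $\Delta$. The set $\cB=\widehat B^\times/\widehat\Q^\times\widehat R^\times$ is a restricted product. Its factor at $p\nmid L$ is the vertex set of the Bruhat--Tits tree, its factor at $p\mid M$ is the set of oriented edges, and its factor at $p\mid\Delta$ has two elements. The involution $w_p$ reverses the edge or swaps the two elements. Each $b\in\cB$ determines an Eichler order $R_b$ of level $M$.

Put $\Cl(\Delta,M)=B^\times\backslash\cB$. If $x$ is the class of $b$, put $e_x=\#R_b^\times/2$. Then $e_x\mid12$, at most $2^{\omega(L)}$ classes have $3\mid e_x$, and $\sum_x1/e_x=2^{\omega(L)}h(\Delta,M)$. Let $F=F(\Delta,M)$ be the module of $\Z_\ell$-valued functions on $\Cl(\Delta,M)$, with the pairing $\langle g,g'\rangle=\sum_xg(x)g'(x)/e_x$. Identifying $[x]$ with $e_x1_x$, the divisors of degree zero form the lattice
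\[ C=C(\Delta,M)=\{g\in F: g(x)\in e_x\Z_\ell\text{ for all }x,\ \langle g,1\rangle=0\}, \]
whose dual is $C^\vee=F/\Z_\ell$. A superscript $\eps$ denotes the part on which $W_0$ acts by $\eps\delta_\Delta$.

For $n$ prime to $L$, let $S_n$ be the operator that sums over the points of $\cB$ whose component at each $r\nmid L$ lies at distance $v_r(n)$, the other components being unchanged. Thus $T_r=S_r$ for primes $r\nmid L$. The space $C^\eps\otimes\overline\Q_\ell$ has one Hecke eigenline for each $f\in\cF^\eps(\Delta,M)$. For $p\mid M$, the source and target of an edge define $\alpha$ and $\beta$ as before, so that $\beta$ sums over the edges leaving a vertex. The \textbf{new lattice} $Y^\eps(\Delta,M)\subseteq C^\eps$ is the common kernel of the maps $\beta$ for $p\mid M$. It is the part of $C^\eps$ belonging to the newforms of level $L$.

The next lemma is a form of \cite[Theorem 3.12]{Rib90}.

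\begin{lemma}\label{lem:eis}
For every prime $r\nmid L\ell$ we have $(T_r-r-1)F\subseteq C$. Moreover, $C^\eps$ is self-dual if $\eps\neq\delta_\Delta$ and either $\ell\geq5$ or $M$ has a prime factor congruent to $-1$ modulo $3$.
\end{lemma}
\begin{proof}
The image of $T_r-r-1$ is orthogonal to $1$. This proves the first claim for $\ell\geq5$. Let $\ell=3$ and $3\mid e_x$. A unit $\zeta\in R_b$ of order $3$ permutes the $r+1$ neighbours of $b$ and preserves their classes. The fixed neighbours are translates of $b$ by elements of $\Z[\zeta]$, so they have class $x$. Hence $T_rg(x)\equiv(r+1)g(x)\pmod3$. Under the hypotheses of the second claim, all $e_x$ are units and $C^\eps=F^\eps$.
\end{proof}

\subsection{Reduction at primes dividing the level}

Let $H=H^\eps(D,N)$, $V=H/\ell H$, and $p\mid L=DN$. Let $X_p$ be the character group of the toric part of the reduction of $J^\eps(D,N)$ at $p$, tensored with $\Z_\ell$. By \cite{SGA7}, there is a $G_p$-stable saturated filtration $H^t\subseteq H^0\subseteq H$, with $H^t=(H^0)^\perp$ and with a projection $\pi\colon H\to H/H^0=X_p$. We write $V^t\subseteq V^0\subseteq V$ for its reduction. The group $G_p$ acts on $X_p$ by $\lambda_p$. If $p\neq\ell$, then a suitable generator $\sigma_p$ of the $\ell$-part of tame inertia gives an operator $n_p=\sigma_p-1$ with $n_pH\subseteq H^t$ and
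\begin{equation}\label{eq:monodromy}
(n_pu,v)=\langle\pi u,\pi v\rangle ,
\end{equation}
where the right side is the monodromy pairing.

We use the following description, which comes from the models of Deligne--Rapoport, Buzzard and \v Cerednik--Drinfeld; see \cite[\S\S3--4]{Rib90}, \cite{Buz97,BD96,Hel07}.
\begin{itemize}
\item If $p\mid N$, then $X_p=C^\eps(Dp,N/p)$.
\item If $p\mid D$, then $H^t=H^0$, and $X_p$ is the kernel of $\beta\colon C^\eps(D/p,Np)\to F^\eps(D/p,N)$. Here $\beta$ and $\alpha$ are, up to units, the $\eps$-parts of the boundary and coboundary maps of the dual graph.
\end{itemize}
These identifications respect the pairings, the Hecke operators away from $L$, and the degeneracy maps at primes other than $p$.

A Galois module killed by $\ell$ is \textbf{finite at $p$} if it extends to a finite flat group scheme over $\Z_p$. For $p\neq\ell$ this means that it is unramified at $p$. The property passes to subquotients, direct sums and Cartier duals, and the extension is unique and functorial \cite{Ray74}. We write $U^f$ for the largest $G_p$-submodule of $U$ that is finite at $p$. Its formation commutes with direct sums.

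\begin{lemma}\label{lem:finite}
The submodule $V^f$ contains $V^0$, and $V^f/V^0$ is the radical of the pairing on $X_p/\ell$.
\end{lemma}
\begin{proof}
For $p\neq\ell$ this is \eqref{eq:monodromy}. Let $p=\ell$. The preimage of the radical is the generic fibre of the finite part of the $\ell$-torsion of the N\'eron model, so it lies in $V^f$.

Conversely, let $K/\Q_p$ be a finite unramified extension splitting the torus. Uniformize the abelian variety over $K$ as the quotient of a semi-abelian scheme $G$ by a period lattice. For a period $y$, the fibre of $V\to X_p/\ell$ over $y$ is the Kummer torsor of $y\in G(K)$. If this fibre lies in $V^f$, then the torsor extends to $\mathcal O_K$. By Lang's theorem its class comes from $G(\mathcal O_K)$, so $y\in G(\mathcal O_K)+\ell G(K)$. The image of $y$ in $G(K)/G(\mathcal O_K)$ is the functional $\langle y,\cdot\rangle$, which is therefore divisible by $\ell$.
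\end{proof}

\begin{lemma}\label{lem:signs}
Let $U\neq0$ be isomorphic both to a summand of $V^\eps(D,N)$ and to a summand of $V^\eta(D',N')$, and let $p\mid DN$. Then $p\mid D'N'$ and $\eps_p=\eta_p$ in each of the following cases:
\begin{enumerate}
\item $U$ is not finite at $p$;
\item $p\mid\gcd(D,D')$ and $p\not\equiv-1\pmod\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $p$ is a prime of bad reduction on both sides, and Frobenius acts on $U/U^f\neq0$ by $-\eps_p$ and by $-\eta_p$. In case (2), the constituents of $U|_{G_p}$ lie in $\{\lambda_p,\lambda_p\bar\chi_\ell\}$. The sets belonging to the two signs are disjoint unless $p\equiv-1\pmod\ell$.
\end{proof}

\subsection{Hecke operators from the Galois action}

Let $\cR$ be the image of $\Z_\ell[G_\Q]$ under the product of the $\rho_f$ with $M_f\mid L$. It acts on all the Tate modules above. It is stable under the adjugate involution $x\mapsto\bar x$, which sends $g\in G_\Q$ to $\chi_\ell(g)g^{-1}$ and is adjunction for the Weil pairing. Hence $\T=\tr\cR$ is the subring of scalar elements of $\cR$. It is generated by the operators $T_r=\tr\phi_r$ for $r\nmid L\ell$, so it also acts on the lattices $C$. Every Galois homomorphism between $\cR$-modules is $\T$-linear.

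Let $I\subseteq\T$ be the ideal generated by the $T_r-r-1$ for $r\nmid L\ell$. By Lemma~\ref{lem:eis}, $I$ kills $C^\vee/C$. By Lemma~\ref{lem:finite} and duality,
\begin{equation}\label{eq:eis}
I\text{ kills }V^f/V^0\text{ and }V^t/(V^f)^\perp\quad\text{when }p\mid N.
\end{equation}

For $p\neq\ell$ put $\tau_p=\phi_p+p\phi_p^{-1}$. For $p=\ell$, choose Frobenius elements $\phi,\phi'\in G_\ell$ with $\chi_\ell(\phi)=1$ and $\chi_\ell(\phi')=-1$, and put
\[ \tau_\ell=\tfrac{1+\ell}2(\phi+\phi^{-1})+\tfrac{1-\ell}2(\phi'-\phi'^{-1}). \]
If $f$ is ordinary with unit root $a$, then $\rho_f(\tau_\ell)=a+\ell/a$. Checking on each $\rho_f$, we find that on $H^\eps(D,N)$
\begin{equation}\label{eq:tau}
p+1+\eps_p\tau_p=\begin{cases}0&\text{if }p\mid D,\\ \alpha\beta&\text{if }p\mid N,\end{cases}
\end{equation}
provided, when $p=\ell$, that all the newforms involved are ordinary.

\section{Quotients of modular curves}\label{sec:modular}

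In this section $\ell\geq5$, and $\T$ is formed in level $\operatorname{lcm}(N_1,N_2)$. For $N\in\{N_1,N_2\}$, a \textbf{block} is a nonzero localization $V^\eps(1,N)_\fm$ at a maximal ideal $\fm$ of $\T$. Its dimension is twice the number of $f\in\cF^\eps(1,N)$ belonging to $\fm$. We call these the newforms of the block.

\subsection{Summands of a block}

\begin{lemma}\label{lem:block}
Any two indecomposable summands of a block are isomorphic or Cartier dual.
\end{lemma}
\begin{proof}
For a summand $U$ of $J_0(N)[\ell]$, form $U^f$ at $\ell$, and let $\Omega(U)$ be the cotangent space at the origin of the special fibre of its finite flat model. This functor is additive and commutes with $\T$ and with Verschiebung. For $U=J_0(N)[\ell]$ it gives the regular differentials on $X_0(N)_{\F_\ell}$, on which Verschiebung induces the Cartier operator. An eigenvector for $W_0$ is determined by its $q$-expansion $\sum a_nq^n$, because when $\ell\mid N$ the involution $w_\ell$ swaps the two components.

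Decompose the block into indecomposables, and fix an embedding $\T/\fm\to\overline\F_\ell$. If $\Omega(U)\neq0$ for one of the summands $U$, then $\Omega(U)\otimes\overline\F_\ell$ contains an eigenvector for the Cartier operator on which $\T$ acts by this embedding. We claim that such a vector is unique up to scalars.

For $p\mid N$, the operator $\alpha\beta$ acts on $q$-expansions as $(1+\eps_ppV_p)(1+\eps_pU_p)$, where $V_p$ substitutes $q^p$ for $q$. So for every $p\neq\ell$, the eigenvalue of $T_p$, or of $\tau_p$ through \eqref{eq:tau}, determines $a_{np}$ in terms of earlier coefficients. The Cartier operator acts as $U_\ell$. This agrees modulo $\ell$ with $T_\ell$ if $\ell\nmid N$, and with $\eps_\ell(\alpha\beta-\ell-1)$ if $\ell\mid N$. Its eigenvalue is therefore the reduction of $a_\ell(f)$ for some newform $f$ lifting our embedding. That reduction is determined by $\bar\rho_f$, hence by the embedding. Thus $a_1$ determines the vector.

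It follows that at most one summand has $\Omega\neq0$. If $\Omega(U)=0$, then all constituents of $U|_{G_\ell}$ are unramified, so those of the dual $U^\vee$ are ramified. The block is self-dual, so $U^\vee$ is isomorphic to one of the summands. This must be the summand with $\Omega\neq0$.
\end{proof}

The \textbf{type} of a block $V^\eps(1,N)_\fm$ is the pair $(M,\eps|_M)$, where $M$ is the product of the primes at which it is not finite. By Lemmas~\ref{lem:block} and~\ref{lem:signs}, the type is determined by the isomorphism class of any one indecomposable summand. Call the block \textbf{regular} if the levels of all its newforms divide $M$. The set of newforms of a regular block depends only on $\fm$ and the type.

We need two facts about an Eisenstein newform $f$. First, if $q\mid M_f$ and $\eps_q=+1$, then $q\equiv-1\pmod\ell$, as one sees from $\bar\rho_f|_{G_q}$. Second, at least one sign of $f$ is $-1$. This is a theorem of Ribet \cite[Theorem 1.2]{Yoo19} when $\ell\nmid M_f$, and it follows from the first fact otherwise.

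\begin{lemma}\label{lem:irregular}
A block of type $(M,\eps|_M)$ is irregular if and only if $\fm$ is Eisenstein and $\eps|_M$ is trivial. In that case $\eps=\delta_p$ for a prime $p\nmid M$, and the block has exactly one newform, whose level is $pM$.
\end{lemma}
\begin{proof}
The ``if'' part follows from the second fact. Conversely, suppose that $p\nmid M$ divides the level of a newform of the block. Then $(X_p/\ell)_\fm$ is nonzero, and it lies in the radical by Lemma~\ref{lem:finite}. The radical of $C(p,N/p)/\ell$ consists of constant functions. Hence $\fm$ is Eisenstein, $\eps=\delta_p$, and exactly one newform $f$ of the block has level divisible by $p$. Any other newform of the block would have only plus signs, so there is none. At a prime $q\neq p$ dividing $N$ the radical is zero, since $\eps\neq\delta_q$. So $q\mid M$ if and only if $q\mid M_f$.
\end{proof}

\subsection{One-dimensional spaces of newforms}

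\begin{lemma}\label{lem:small}
Let $p\geq3$ and $q\equiv-1\pmod5$ be distinct primes. Then the space $S_2(pq)^{\mathrm{new},\delta_p}$ does not have dimension $1$.
\end{lemma}
\begin{proof}
Let $X=X_0^{pq}(1)$. Let $g$, $g'$, $g^*$ be the genera of $X$, $X/\langle w_p\rangle$, $X/W_0$. Let $\nu_m$ be the number of fixed points of $w_m$ on $X$, which is given by class numbers in \cite{Ogg83}. By Riemann--Hurwitz, the dimension in question is
\[ g'-g^*=g^*-1+\tfrac14(\nu_q+\nu_{pq}). \]
Suppose that it equals $1$. As $\nu_{pq}>0$, we get $g^*\leq1$, $g'\leq2$ and $\nu_q+\nu_{pq}\leq8$.

A curve of genus at most $2$ has at most $10$ points over $\F_4$, so $\#X(\F_4)\leq20$. There are at least $(p-1)(q-1)/12$ supersingular points in characteristic $2$, all rational over $\F_4$. Since $q\geq19$, this gives $p\leq13$. For these $p$ we have $\nu_p\leq8$, so $g=2g'-1+\nu_p/2\leq7$. The genus formula gives $g\geq(p-1)(q-1)/12-4/3$. Hence $(p-1)(q-1)\leq100$, and $pq\in\{57,87,95\}$. For $pq=57$ we have $\nu_{19}+\nu_{57}=8+4$, and in the other two cases $\nu_{87}=12$ and $\nu_{95}=16$. Each of these contradicts $\nu_q+\nu_{pq}\leq8$.
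\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
By Lemma~\ref{lem:irregular}, all blocks with a given $\fm$ and a given type have the same dimension. By the Krull--Schmidt theorem, the decompositions \eqref{eq:decomp} of $J_1[\ell]$ and $J_2[\ell]$ therefore contain equally many of them.

Let $\mu_i(f)$ be the multiplicity of $\rho_f$ in the Tate module of $J_i$. It is the number of blocks of $J_i[\ell]$ containing $f$, and it depends only on the level and signs of $f$. We must show that $\mu_1=\mu_2$. The regular blocks contribute equally to both sides. If $\mu_1\neq\mu_2$, there are thus newforms $f$ and $f'$ of irregular blocks of the same type, of levels $pM$ and $p'M$, with
\[ \mu_1(f)>\mu_2(f),\qquad\mu_1(f')<\mu_2(f'). \]
Necessarily $p\neq p'$, and by symmetry we may assume $p\geq3$.

Any newform with the level and signs of $f$ also satisfies $\mu_1>\mu_2$, so it lies in an irregular block of $J_1[\ell]$. That block has pattern $\delta_p$, so it is the block of $f$. Hence $f$ spans $S_2(pM)^{\mathrm{new},\delta_p}$, and similarly for $f'$. In particular $f$ is rational. Its level is odd, because the primes dividing $M$ are congruent to $-1$ modulo $\ell$. From $a_2(f)\equiv3\pmod\ell$ and $|a_2(f)|\leq2$ we conclude that $\ell=5$.

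Suppose that $M$ has a prime factor $q$. The constant function on $\Cl(p,q)$ has degree $(p-1)(q+1)/12\equiv0\pmod5$. So $\cF^{\delta_p}(p,q)$ contains an Eisenstein newform. It belongs to the block of $f$ and hence equals $f$. Thus $M=q$, contrary to Lemma~\ref{lem:small}.

Finally let $M=1$. The constant function on $\Cl(p,1)$ has degree zero modulo $5$ by the proof of Lemma~\ref{lem:irregular}, so $p\equiv1\pmod5$. Let $g$ and $g^+$ be the genera of $X_0(p)$ and $X_0(p)/\langle w_p\rangle$. We have $g-g^+=1$ and $g\geq2g^+$, so $g\leq2$ and $p\in\{11,31\}$. For $p=31$ we have $g-g^+=2$, so $p=11$. The same reasoning gives $p'=11$, a contradiction.
\end{proof}

\section{The monodromy pairing on the new lattice}\label{sec:pairing}

We return to an arbitrary odd prime $\ell$.

\subsection{An operator that removes Eisenstein errors}

The proof of the next lemma uses the reducibility ideal of Bella\"iche--Chenevier \cite{BC09}.

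\begin{lemma}\label{lem:gamma}
There is an operator $\gamma=\sum_rc_r(T_r-r-1)$, with integers $c_r$ not all divisible by $\ell$, having the following properties.
\begin{enumerate}
\item The sum is over primes $r\nmid L$ with $5\leq r\leq L^{o(1)}$ and $r\not\equiv0,-1\pmod\ell$.
\item The image of $\gamma$ in every commutative quotient of $\cR/\ell\cR$ is zero.
\item For every $x\in\cR$ we have $\gamma x\in\tr(\cR x)\cR+\ell\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $e^\pm=(1\pm c)/2$, so that $e^\pm xe^\pm=\tr(e^\pm x)e^\pm$. Let $\fa\subseteq\T$ be the ideal generated by the elements $\tr(yy')=yy'+y'y$ with $y\in e^+\cR e^-$ and $y'\in e^-\cR e^+$. These elements vanish in every commutative quotient of $\cR$.

We also have $\fa x\subseteq\tr(\cR x)\cR$. This is clear for the diagonal entries of $x$. For the entry $x'=e^+xe^-$ we have $\tr(yy')x'=yy'x'=\tr(y'x)y$, and the other entry is symmetric. It thus suffices to find $\gamma\in\fa+\ell\T$ satisfying (1).

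Let $A=\T/(\fa,\ell)$. The map $\vartheta(x)=\tr(e^+x)$ is a surjective ring homomorphism $\cR\to A$, and $\tr=\vartheta+\chi_\ell\vartheta^{-1}$ on $G_\Q$. So $A$ is supported at the Eisenstein maximal ideal, and $\vartheta$ is residually trivial because $\vartheta(c)=1$. Eisenstein newforms are ordinary. Hence $(\sigma-\chi_\ell(\sigma))(\sigma'-1)$ maps to zero in $A$ for all $\sigma,\sigma'$ in the inertia group at $\ell$. Taking $\bar\chi_\ell(\sigma)\neq1$ shows that $\vartheta$ is unramified at $\ell$. By Minkowski's theorem, $A$ is then generated as an $\F_\ell$-algebra by the elements $\vartheta(n_p)$ for $p\mid L$, $p\neq\ell$. These have square zero, so $\dim A\leq2^{\omega(L)}$.

Any $2^{\omega(L)}+1$ of the operators $T_r-r-1$ are therefore linearly dependent in $A$. There are $\gg x/\log x$ primes $r\leq x$ with $r\not\equiv0,-1\pmod\ell$, uniformly in $\ell$. For $\ell\geq5$ this follows from the Brun--Titchmarsh inequality, and for $\ell=3$ it is classical. So we can choose enough primes as in (1).
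\end{proof}

We fix $\gamma$, together with a prime $r_0$ such that $\ell\nmid c_{r_0}$. Note that $\gamma\in I$. By (2), $\gamma$ kills every $\cR/\ell$-module on which $c$ acts as a scalar, since $\cR$ acts on such a module through a quotient of $e^+\cR e^+$ or $e^-\cR e^-$. The goal of this section is the following.

\begin{proposition}\label{prop:pairing}
Let $L=\Delta M$ be sufficiently large, with $\omega(\Delta)$ odd. For every $\eps$ there are $x,x'\in Y^\eps(\Delta,M)$ with $\langle\gamma^6x,x'\rangle\not\equiv0\pmod\ell$.
\end{proposition}

\subsection{Choosing two discriminants}

Let $m$ be one of the two least primes not dividing $2Lr_0$. By Tatuzawa's effective form of Siegel's theorem \cite{Tat51}, which allows one exceptional character, we can choose $m$ so that the $L$-function of the quadratic character of $\Q(\sqrt{-Lm})$ is at least $L^{-0.0001-o(1)}$ at $s=1$. The next lemma is in the spirit of \cite{HB79}.

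\begin{lemma}\label{lem:genus}
Let $L$ be large, let $Z=L^{0.31}$, and prescribe a sign $v_p$ for each $p\mid Lmr_0$. There are at least $ZL^{-0.001}$ positive integers $n\leq Z$ prime to $2Lmr_0$ such that $-Lm$ is a square modulo $n$ and $\leg pn=v_p$ for all $p\mid Lmr_0$.
\end{lemma}
\begin{proof}
All summation variables are prime to $2Lmr_0$. Put $\varrho(n)=\sum_{a\mid n}\leg{-Lm}a\geq0$. For $e\mid Lmr_0$ we have
\[ \Sigma_e:=\sum_{n\leq Z}\varrho(n)\leg en=\sum_{ab\leq Z}\leg{-Lme}a\leg eb . \]
The first character is nonprincipal, of conductor at most $4k$ with $k=Lmr_0^2/e$. The second has conductor at most $4e$ and is nonprincipal if $e>1$. By Burgess's estimate \cite[Theorem 12.6]{IK04}, a sum of length $y$ of a nonprincipal real character of conductor $k'$ is $O(y^{4/5}k'^{\,0.06+o(1)})$. The coprimality condition costs a factor $L^{o(1)}$.

Put $A=k^{0.3}L^{0.005}$, so that $Z/A=e^{0.3}L^{0.005-o(1)}$. Summing over $a$ first, the terms with $a>A$ contribute at most
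\[ ZA^{-1/5}k^{0.06}L^{o(1)}=ZL^{-0.001+o(1)}. \]
If $e>1$, summing over $b$ first gives the same bound for the terms with $a\leq A$. If $e=1$, partial summation shows that those terms equal
\[ Z\prod_{p\mid2Lmr_0}\Bigl(1-\frac1p\Bigr)\sum_{a\geq1}\frac1a\leg{-Lm}a\;\geq\;ZL^{-0.0001-o(1)} \]
up to the same error. By orthogonality and the divisor bound, at least $ZL^{-0.0001-o(1)}$ integers $n\leq Z$ have the prescribed symbols and satisfy $\varrho(n)>0$. Their squarefree parts have all the required properties. If there are $\nu$ distinct squarefree parts, they account for at most $2\sqrt{Z\nu}$ integers up to $Z$. The lemma follows.
\end{proof}

Put $\eps'=\eps\delta_\Delta$. This is the character by which $W_0$ acts on $F^\eps$.

\begin{lemma}\label{lem:disc}
For $L$ large there are positive integers $d\equiv d'\equiv3\pmod4$ prime to $Lmr_0$, divisors $d_1\mid d$ and $d_1'\mid d'$, and an odd integer $t>0$, such that $dd'=t^2+4Lm$ and the following hold.
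\begin{enumerate}
\item In both $\Q(\sqrt{-d})$ and $\Q(\sqrt{-d'})$, the primes dividing $Mm$ split and the primes dividing $\Delta r_0$ are inert.
\item For $p\mid M$ we have $\leg p{d_1}=\leg p{d_1'}=-\eps_p$. Also $\leg m{d_1}=\leg m{d_1'}=\eps'(w_L)$.
\item If $1\leq n\leq L^{0.01}$ and $s\in\Z$ satisfy $s^2\leq n^2dd'$ and $s^2\equiv n^2dd'\pmod{4L}$, then $s=\pm nt$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:genus} to choose $d_1$ and $d_1'$ satisfying (2). Use it again to choose $d_2$ so that $d=d_1d_2$ has $\leg pd=1$ for $p\mid Mm$ and $\leg pd=-1$ for $p\mid\Delta r_0$. There are at least $Z^3L^{-0.003}$ choices in all. As $\leg{-Lm}d=1$ and $\omega(\Delta)$ is odd, we have $d\equiv3\pmod4$. Quadratic reciprocity now gives (1) for $d$.

Next choose $0<t\leq L^{0.95}$ prime to $2Lm$ such that $t^2+4Lm$ is divisible by $d_1d_2d_1'$ and is a nonzero square modulo $r_0$. The last condition can be met because $r_0\geq5$. Inclusion--exclusion gives at least $L^{0.95-o(1)}Z^{-3}$ such $t$. Put $d'=(t^2+4Lm)/d$. Then $dd'$ is the square of a unit modulo $4Lmr_0$. So $d'\equiv3\pmod4$, and (1) holds for $d'$.

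By the divisor bound, each $t$ arises from at most $L^{o(1)}$ choices of $(d_1,d_2,d_1')$. We thus obtain at least $L^{0.947-o(1)}$ distinct values of $t$. If (3) fails, then $(nt-s)(nt+s)=4Lk$ for some $n\leq L^{0.01}$ and $0<|k|\leq L^{0.92}$. Each pair $(n,k)$ allows at most $L^{o(1)}$ values of $t$. So (3) fails for at most $L^{0.93+o(1)}$ of them.
\end{proof}

\subsection{Two cycles of special points}

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
Take the data of Lemma~\ref{lem:disc}. Consider the definite quaternion algebra generated by $i$ and $i'$ with
\[ i^2=-d,\qquad i'^2=-d',\qquad ii'+i'i=2t. \]
Put $y=(1+i)/2$, $y'=(1+i')/2$ and $j=yy'-y'y$. Then $j$ anticommutes with $i$ and $i'$, and $j^2=-Lm$. The elements $1,y,y',yy'$ are a basis of an order of reduced discriminant $Lm$. By Lemma~\ref{lem:disc}(1) the algebra is $B$, and this order is an Eichler order of level $Mm$. It lies in exactly two Eichler orders of level $M$. Write them as $R_{b_0}$ and $R_{b_1}$, where $b_0,b_1\in\cB$ are adjacent at $m$ and agree elsewhere. The element $j$ normalizes $\Z[y,y']$ and has norm $Lm$, so
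\begin{equation}\label{eq:j}
jb_0=w_Lb_1,\qquad jb_1=w_Lb_0 .
\end{equation}

\emph{The cycles.} Let $K=\Q(i)$ and $O=\Z[y]$. The order $O$ is optimally embedded in $R_{b_0}$. Let $\xi$ be the genus character $\mathfrak b\mapsto\leg{N\mathfrak b}{d_1}$ of $\operatorname{Pic}(O)$, viewed as a character of $\widehat K^\times$. As $L$ is prime to $d$, the stabilizer of $b_0$ in $\widehat K^\times\times W_0$ is $\widehat\Q^\times\widehat O^\times\times\{1\}$. We can therefore define a $K^\times$-invariant function $\zeta$ on $\cB$ by
\[ \zeta(gwb_0)=\xi(g)\eps'(w)\qquad(g\in\widehat K^\times,\ w\in W_0), \]
and $\zeta=0$ elsewhere. If $\zeta(b)\neq0$, then $y\in R_b$. Put $z(b)=\sum_{g\in K^\times\backslash B^\times}\zeta(gb)$. This is a finite sum, and $z\in F^\eps$. Define $K'$, $\xi'$, $\zeta'$, $z'$ in the same way from $y'$ and $d_1'$.

Let $p\mid M$. At $p$, the support of $\zeta$ consists of the oriented edges on the axis of the split torus $K_p^\times$. Two such edges leave each vertex of the axis, and the ratio of the values of $\zeta$ on them is $\leg p{d_1}\eps_p=-1$. Hence $\beta z=0$, and likewise $\beta z'=0$. By Lemma~\ref{lem:eis}, the vectors
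\[ x=\gamma S_{r_0^8}z,\qquad x'=\gamma z' \]
lie in $Y^\eps(\Delta,M)$.

\emph{Their pairing.} By Lemma~\ref{lem:disc}(3), $dd'$ is not a square, so $K\not\cong K'$. Let $n\leq L^{0.01}$ be prime to $L$. Unfolding gives
\[ \langle S_nz,z'\rangle=\sum_{g\in K'^\times\backslash B^\times/K^\times}\ \sum_{b\in\cB}(S_n\zeta)(b)\,\zeta'(gb). \]
Put $i''=g^{-1}i'g$ and $t'=(ii''+i''i)/2\in\Q$. By the Skolem--Noether theorem, $t'$ determines the double coset of $g$. If the term indexed by $(g,b)$ is nonzero, then $R_b$ contains $ny$ and $(1+i'')/2$. So $nt'\in\Z$, and these two elements generate an order whose reduced discriminant $n^2(dd'-t'^2)/4>0$ is divisible by $L$. Lemma~\ref{lem:disc}(3) forces $t'=\pm t$. Only $g=1$ and $g=j$ remain, and
\[ \langle S_nz,z'\rangle=\sum_{b\in\cB}(S_n\zeta)(b)\bigl(\zeta'(b)+\zeta'(jb)\bigr). \]

For $n=1$, a contributing $b$ has $y,y'\in R_b$, so it lies in $W_0b_0\cup W_0b_1$. Both $\zeta$ and $\zeta'$ take the value $1$ at $b_0$ and the value $\eps'(w_L)$ at $b_1$, by Lemma~\ref{lem:disc}(2). Using \eqref{eq:j} we obtain
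\[ \langle z,z'\rangle=2^{\omega(L)+2}. \]
The prime $r_0$ is inert in $K$ and $K'$, and $j$ is a unit at $r_0$. So $\zeta$, $\zeta'$ and $\zeta'(j\,\cdot)$ are all supported on points that agree with $b_0$ at $r_0$. Hence $\langle S_nz,z'\rangle=0$ whenever $r_0\mid n$.

Finally, $\gamma^8S_{r_0^8}$ is a combination of operators $S_n$ with $n\leq L^{o(1)}$. The part of it with $r_0\nmid n$ is $c_{r_0}^8(r_0+1)r_0^7S_1$, because $S_{r_0^k}S_{r_0^8}$ involves $S_1$ only for $k=8$. Therefore
\[ \langle\gamma^6x,x'\rangle=2^{\omega(L)+2}c_{r_0}^8(r_0+1)r_0^7, \]
which is prime to $\ell$.
\end{proof}

\section{Summands ramified at many primes}\label{sec:summands}

In this section $L=DN$, $H=H^\eps(D,N)$ and $V=V^\eps(D,N)$.

\subsection{Primes dividing $N$}

We need a version of Ihara's lemma with control at the Eisenstein ideal. For non-Eisenstein versions see \cite{DT94,MS21}. As in \cite{MS21}, we start from the easy case of definite algebras.

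\begin{lemma}\label{lem:ihara}
For $p\mid N$, the kernel of $\alpha\colon V^\eps(D,N/p)\to V$ and the cokernel of $\beta\colon V\to V^\eps(D,N/p)$ are killed by $I^2$.
\end{lemma}
\begin{proof}
The two modules are dual, so we treat the kernel $K$. Let $q\mid L/p$, and let $X_q$ be the character group in level $L/p$. The graph of $T_p$ on the relevant class set is connected and not bipartite. Hence a function modulo $\ell$ killed by $\alpha$ is constant. By Lemma~\ref{lem:eis}, $I$ therefore kills the image of $K$ in $X_q/\ell$. So $IK$ is finite at $q$.

It follows that $IK$ extends to a finite flat group scheme over $\Z$. By level lowering \cite{Rib90}, no irreducible $\bar\rho_f$ is finite at every prime. So the constituents of $IK$ are $\Z/\ell\Z$ and $\mu_\ell$. Such a group scheme over $\Z$ is the sum of a constant group and a group of $\mu$-type \cite[Chapter I, Proposition 4.5]{Maz77}. Thus $T_r=\phi_r+r\phi_r^{-1}$ acts on $IK$ as $1+r$.
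\end{proof}

\begin{lemma}\label{lem:old}
Let $p\mid N$ and $J_{\mathrm{old}}=\alpha J^\eps(D,N/p)$. If a summand $U$ of $V$ is finite at $p$, then $\gamma^4U\subseteq J_{\mathrm{old}}[\ell]$.
\end{lemma}
\begin{proof}
Let $Q$ be the image of $U$ in $J^\eps(D,N)/J_{\mathrm{old}}$. This quotient has purely toric reduction at $p$. We have $\gamma U\subseteq V^0$ by \eqref{eq:eis}. So $\gamma Q$ lies in the toric part, and $G_p$ acts on it by $\lambda_p\bar\chi_\ell$.

Suppose that $p\not\equiv1\pmod\ell$, so that $\bar\chi_\ell|_{G_p}\neq1$. Looking at determinants, we see that $\gamma Q\otimes\overline\F_\ell$ has no two-dimensional constituent. It also cannot have both $1$ and $\bar\chi_\ell$ as constituents. So $c$ acts on $\gamma Q$ as a scalar, and $\gamma^2Q=0$.

Suppose that $p\equiv1\pmod\ell$. Let $s\colon X_0^D(N/p)_{\F_p}\to X_0^D(N)_{\F_p}$ be the component on which $\pi_1s$ is the identity and $\pi_2s$ is Frobenius. Then $s^*$ induces an isomorphism $H^0/H^t\cong H^\eps(D,N/p)$. On $H^0$ we have
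\[ \alpha s^*=1+\eps_pp\phi_p^{-1}. \]
Indeed, both sides vanish on $H^t$ and agree on the image of $\alpha$, and these two submodules span $H^0\otimes\Q_\ell$.

Write $V=U\oplus U'$. The Weil pairing embeds $Q^\vee$ in $U'^\perp\cong U^\vee$, which is finite at $p$. Thus $\gamma Q^\vee\subseteq V^0$. Frobenius acts on $\gamma Q^\vee\cong(\gamma Q)^\vee$ by $-\eps_p$, so $\alpha s^*$ kills this module. Lemma~\ref{lem:ihara} gives $\gamma^3Q^\vee\subseteq V^t$. By \eqref{eq:eis},
\[ \gamma^4Q^\vee\subseteq(V^f)^\perp\cap U'^\perp\subseteq U^\perp\cap U'^\perp=0.\qedhere \]
\end{proof}

\subsection{Primes dividing $D$}

\begin{proposition}\label{prop:summand}
Let $L$ be sufficiently large and let $p_0\mid L$ be prime. Let $S$ be a set of an even number of primes dividing $D$, all different from $p_0$ and congruent to $-1$ modulo $\ell$. Then $V$ has an indecomposable summand that is not finite at $p_0$, at any prime in $S$, or at any prime dividing $N$.
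\end{proposition}
\begin{proof}
Suppose not. Then $V=\bigoplus_pU_p$, where $p$ runs over the primes just listed and $U_p$ is finite at $p$.

For $p\in S$ put $\fj_p=\tr(\cR n_p)$, an ideal of $\T$. Since $\bar n_p=-n_p$, we have
\begin{equation}\label{eq:trace}
xn_p=\tr(xn_p)+n_p\bar x\qquad(x\in\cR).
\end{equation}
So $\fj_p$ kills $U_p$.

We consider $\F_\ell$-valued bilinear forms $b$ on $\T$-modules that satisfy $b(tx,y)=b(x,ty)$ for all $t\in\T$. These forms make up a $\T$-module. For $S'\subseteq S$, call $b$ \textbf{$S'$-degenerate} if it is a sum of such forms
\[ b=b_0+\sum_{p\in S'}b_p\qquad\text{with }\gamma^4b_0=0\text{ and }\fj_pb_p=0. \]
This property is preserved by sums, and by pulling back along $\T$-linear maps in the two variables. We abbreviate $Y^\eps(\Delta,L/\Delta)$ to $Y(\Delta)$, and we read all pairings modulo $\ell$.

\emph{Step 1: passing to a Brandt module.} Let $\Delta_0$ be $D/p_0$ if $p_0\mid D$, and $Dp_0$ otherwise. Then $Y(\Delta_0)\subseteq X_{p_0}$. We claim that $\langle\,,\rangle$ is $S$-degenerate on $Y(\Delta_0)$.

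By Lemma~\ref{lem:finite} at $p_0$, the pairing factors through $V/V^f=\bigoplus_pU_p/U_p^f$. Projecting the first variable onto these summands writes it as $\sum_pb_p$. Here $b_{p_0}=0$, and $\fj_pb_p=0$ for $p\in S$. Let $p\mid N$ with $p\neq p_0$. By Lemma~\ref{lem:old}, elements of $\gamma^4U_p$ lift to $p$-old elements of $H$. Their images in $X_{p_0}$ are orthogonal to the new lattice. So $\gamma^4b_p=0$, and the claim follows.

Now let $S'\subseteq S$ consist of primes dividing a definite discriminant $\Delta\mid L$. Suppose that $\gamma^k\langle\,,\rangle$ is $S'$-degenerate on $Y(\Delta)$, and let $q,r\in S'$ be distinct. The next two steps remove $q$ and $r$ from both $S'$ and $\Delta$.

\emph{Step 2: removing $q$.} Let $H'=H^\eps(\Delta/q,qL/\Delta)$, and let $\Lambda\subseteq H'$ be the saturated submodule belonging to the newforms of level $L$. The character group of $H'$ at $q$ is $C=C^\eps(\Delta,L/\Delta)$, and $\pi\Lambda\subseteq Y(\Delta)$. By \eqref{eq:monodromy}, $n_q$ is the composite of $\pi\colon H'\to C$ and the inclusion $\nu\colon C\to C^\vee=H'^t$. Put $\kappa=0$ if $C$ is self-dual and $\kappa=1$ otherwise. Then $\gamma^\kappa H'^t\subseteq\nu C$.

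The eigenvalues $-\eps_q$ and $-\eps_qq$ of $\phi_q$ on $\Lambda$ are distinct modulo $\ell$. So some $e\in\cR$ acts on $\Lambda$ as a projector onto $\Lambda\cap H'^t$, with adjoint $1-e$. Define a $\T$-linear map $\iota\colon\Lambda\to Y(\Delta)$ by $\nu(\iota u)=\gamma^\kappa eu$. From $(u,v)=(eu,v)-(ev,u)$ we get
\[ \gamma^\kappa(u,v)=\langle\iota u,\pi v\rangle-\langle\iota v,\pi u\rangle . \]
Thus $\gamma^{k+\kappa}(\,,)$ is $S'$-degenerate on $\Lambda$.

We show that the contribution of $b_q$ is killed by $\gamma^2$. The quotient of the image of $\cR$ in $\operatorname{End}(\Lambda)$ by the two-sided ideal generated by $e$ is commutative, since $1-e$ has rank one on each $\rho_f$ that occurs. Lemma~\ref{lem:gamma}(2) therefore gives $\gamma\Lambda\subseteq\cR e\Lambda+\ell\Lambda$. For $u\in\Lambda$, choose $\tilde u\in H'$ with $\pi\tilde u=\iota u$, so that $\gamma^\kappa eu=n_q\tilde u$. Since $\pi n_q=0$, equation \eqref{eq:trace} gives
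\[ \pi(x\gamma^\kappa eu)=\tr(xn_q)\,\iota u\in\fj_qY(\Delta)\qquad(x\in\cR). \]
Hence $\gamma^2\pi\Lambda\subseteq(\fj_q,\ell)Y(\Delta)$, as required. So $\gamma^{k+\kappa}(\,,)$ is $(S'\smallsetminus\{q\})$-degenerate on $\Lambda$.

\emph{Step 3: removing $r$.} The prime $r$ divides the discriminant $\Delta/q$. The eigenspace decomposition of $H'$ under $\phi_r$ gives a $\T$-linear section $s$ of $H'\to X_r$. It carries $Y(\Delta/qr)\subseteq X_r$ into $\Lambda$, and $\langle x,y\rangle=(n_rsx,sy)$. By Lemma~\ref{lem:gamma}(3) we have $\gamma n_r\Lambda\subseteq(\fj_r,\ell)\Lambda$, so the contribution of $b_r$ is killed by $\gamma$. Hence $\gamma^{k+\kappa}\langle\,,\rangle$ is $(S'\smallsetminus\{q,r\})$-degenerate on $Y(\Delta/qr)$.

\emph{Conclusion.} Repeat Steps 2 and 3 until $S'$ is empty. After the first round, $L/\Delta$ has a prime factor congruent to $-1$ modulo $\ell$. By Lemma~\ref{lem:eis}, we have $\kappa=1$ only when $\Delta=\Delta_0$ or $\eps=\delta_\Delta$, so at most twice. We end with a definite discriminant $\Delta$ such that $\gamma^6\langle\,,\rangle$ vanishes modulo $\ell$ on $Y(\Delta)$. This contradicts Proposition~\ref{prop:pairing}.
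\end{proof}

\begin{corollary}\label{cor:summand}
Let $L$ be sufficiently large. Suppose that $N>1$, or that some prime factor of $D$ is not congruent to $-1$ modulo $\ell$. Then $V$ has an indecomposable summand that is not finite at any prime dividing $N$, nor at any prime $p\mid D$ with $p\equiv-1\pmod\ell$.
\end{corollary}
\begin{proof}
If the number of primes of the second kind is odd, take $p_0$ among them. Otherwise take for $p_0$ any other prime factor of $L$.
\end{proof}

\section{Atkin--Lehner quotients with isomorphic torsion}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Suppose that $J_1[\ell]\cong J_2[\ell]$ and that $L=\max\{D_1N_1,D_2N_2\}$ is sufficiently large. We must show that the triples are equal. By \eqref{eq:decomp} and the Krull--Schmidt theorem, every indecomposable summand of $V^\eps(D_1,N_1)$ with $\eps\in\cE_1$ is isomorphic to a summand of $V^\eta(D_2,N_2)$ for some $\eta\in\cE_2$, and conversely. The two curves also have the same genus $g$. We use the same division into cases as \cite{APS}.

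\subsection{Different product levels}

Say $L=D_1N_1$. Proposition~\ref{prop:summand} with $S=\emptyset$ shows that $J_1[\ell]$ is not finite at any prime dividing $L$. Hence $L\mid D_2N_2$, and so $D_1N_1=D_2N_2=L$.

\subsection{Quotients of the same curve}

Suppose that $D_1=D_2=D$, and put $N=L/D$. If Corollary~\ref{cor:summand} applies, then together with Lemma~\ref{lem:signs} it gives $\cE_1=\cE_2$. Hence $W_1=W_2$.

Otherwise $L=D$, and all its prime factors are congruent to $-1$ modulo $\ell$. For each $q\mid L$, Proposition~\ref{prop:summand} gives summands that are not finite at any prime dividing $L/q$. So $\cE_1$ and $\cE_2$ have the same restriction to level $L/q$. It follows that $W_1\smallsetminus\{w_L\}=W_2\smallsetminus\{w_L\}$. The orders of $W_1$ and $W_2$ are powers of $2$, so by \eqref{eq:dim} and the equality of genera they are equal. Again $W_1=W_2$.

\subsection{The same product level and different discriminants}

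For this case we need lower bounds for ranks of Hecke operators modulo $\ell$.

\begin{lemma}\label{lem:rank}
Let $L'=\Delta M$ be sufficiently large with $\omega(\Delta)$ odd, let $h=h(\Delta,M)$, and let $p\nmid L'$ be prime. On $F^\eps(\Delta,M)/\ell$ the following hold.
\begin{enumerate}
\item If $p\leq(\log L')^2$, then every monic polynomial of degree at most $4$ in $T_p$ has rank at least $h/(4p^8)$.
\item If $10^6\leq p\leq L'^{1/3}$, then $T_p-a$ has rank at least $3h/(p+1)$ for every $a\in\F_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the class of $b\in\cB$ \emph{$k$-generic} if the product of $W_0$ with the ball of radius $k$ about $b$ in the tree at $p$ maps injectively to $\Cl(\Delta,M)$. If this fails, then $R_b$ contains a noncentral element of norm $mp^j$ and trace divisible by $m$, for some $m\mid L'$ and $j\leq2k$. There are $O(1+p^km^{-1/2})$ possible traces. By Eichler's count of optimal embeddings \cite[Chapter 30]{Voi21}, each of them occurs in at most $p^km^{1/2}L'^{o(1)}$ classes. So at most $(p^{2k}+p^kL'^{1/2})L'^{o(1)}$ classes are not $k$-generic. This is $o(h)$ in (1) with $k=4$, and in (2) with $k=1$.

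The values of a function at one point of each free $W_0$-orbit are independent coordinates on $F^\eps/\ell$. For (1), let $P$ be the polynomial. If $x$ is $4$-generic, then the linear form $v\mapsto(P(T_p)v)(x)$ is nonzero and involves only orbits within distance $4$ of $x$. A ball of radius $8$ has at most $3p^8$ vertices. So we can choose at least $h/(4p^8)$ such forms with disjoint supports.

For (2), let $\mu$ be the probability measure proportional to $1/e_x$. Every orbit has measure at most $1/h$. We choose $1$-generic classes one at a time. At each stage, let $E$ be the complement of the orbits of the classes already chosen and of their neighbours.

Suppose that $\mu(E)\geq e^{-10}$. By Markov's inequality, $(T_p+1)1_E\leq2(p+2)\mu(E)$ on a set of measure at least $1/2$. The operator $T_p$ has norm at most $2\sqrt p$ on real functions of mean zero. So $T_p1_E$ vanishes on a set of measure at most $4/(p\mu(E))<1/4$. We can therefore choose a $1$-generic $x$ that satisfies the first inequality and has a neighbour in $E$. The form $v\mapsto((T_p-a)v)(x)$ is then independent of the earlier ones. The measure of $E$ is multiplied by at least $1-2(p+2)/h$. Hence the process continues for at least $3h/(p+1)$ steps.
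\end{proof}

Suppose that $D_1\neq D_2$. Let $\mathcal P$ be the set of primes dividing exactly one of $D_1$ and $D_2$. It has an even number of elements. Let $p$ be the least of them, and put $L'=L/p\geq\sqrt L$. By symmetry we may assume that $p\mid D_1$ and $p\mid N_2$. We first draw two consequences of the isomorphism at $p$.

First, by \eqref{eq:tau}, $\tau_p$ is diagonalizable on $J_1[\ell]$ with eigenvalues $\pm(p+1)$. If $p=\ell$, then all constituents of $J_2[\ell]|_{G_\ell}$ are characters, so all newforms occurring in $J_2$ are ordinary. Applying \eqref{eq:tau} again, we find that for all $\eta\in\cE_2$
\begin{equation}\label{eq:diag}
\alpha\beta\text{ is diagonalizable on }V^\eta(D_2,N_2)\text{, with eigenvalues in }\{0,2(p+1)\}.
\end{equation}

Second, let $\eps\in\cE_1$ and $\bar F^\eps=F^\eps(D_1/p,N_1)/\ell$. A cochain on a graph that vanishes on all cycles is a coboundary. So an element of the radical of $X_p/\ell$, viewed as a function modulo $\ell$, has the form $\alpha v$ with $v\in\bar F^\eps$ and $u_pv=\beta\alpha v=0$. Passing from divisors to functions modulo $\ell$ has a kernel of dimension at most $2^{\omega(L)}$. By Lemma~\ref{lem:finite},
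\[ g-\sum_{\eps\in\cE_1}\bigl(\dim\ker(u_p|\bar F^\eps)+2^{\omega(L)}\bigr)\leq\dim J_1[\ell]/J_1[\ell]^f\leq g-\sum_{\eta\in\cE_2}\dim J^\eta(D_2,N_2/p), \]
where the right side is the toric rank of $J_2$. By \eqref{eq:dim}, up to factors $1+O(L'^{-2/5})$, the last sum is $2g/(p+1)$, while $\sum_\eps\dim\bar F^\eps$ is $2g/(p-1)$. With $h=h(D_1/p,N_1)$ we conclude that
\begin{equation}\label{eq:rank}
\frac1{\#\cE_1}\sum_{\eps\in\cE_1}\rank(u_p|\bar F^\eps)\leq\Bigl(\frac2{p+1}+O(L'^{-2/5})\Bigr)h .
\end{equation}

\emph{Case 1: $p<10^6$.} Let $\eta\in\cE_2$. By \eqref{eq:diag}, the cubic polynomial
\[ u_p^2\bigl(u_p-2(p+1)\bigr)=\beta\cdot\alpha\beta\bigl(\alpha\beta-2(p+1)\bigr)\cdot\alpha \]
in $T_p$ kills $V^\eta(D_2,N_2/p)$. It therefore kills the quotient $X_q/\ell$, where $q$ is the largest prime factor of $L$. Since $q\to\infty$ with $L$, \eqref{eq:dim} shows that the image of $X_q/\ell$ has relative codimension $o(1)$ in the ambient space of functions. This contradicts Lemma~\ref{lem:rank}(1).

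\emph{Case 2: $10^6\leq p\leq L^{1/4}$.} Here $p\leq L'^{1/3}$, and \eqref{eq:rank} contradicts Lemma~\ref{lem:rank}(2).

In the remaining cases $p>L^{1/4}$, so $\mathcal P=\{p,q\}$ for a prime $q>p$.

\emph{Case 3: $q\mid D_1$.} Then $D_1=pqD_2$ and $N_2>1$. Corollary~\ref{cor:summand} and Lemma~\ref{lem:signs} give $\cE_2\subseteq\cE_1$. We have $h(D_1,N_1)/h(D_2,N_2)=1+o(1)$, so the equality of genera forces $\cE_1=\cE_2$. But $\cF^\eps(D_2,N_2)$ contains $\cF^\eps(D_1,N_1)$, and by \eqref{eq:dim} it also contains newforms of level $L'$. So the genera differ, a contradiction.

\emph{Case 4: $q\mid D_2$.} We claim that $\#(\cE_1\cap\cE_2)<\frac12\#\cE_1$. If not, then \eqref{eq:rank} gives an $\eps\in\cE_1\cap\cE_2$ for which $u_p$ has rank $O(L^{-1/5}h)$ on $\bar F^\eps$. Put $U=V^\eps(D_2,N_2/p)$. It is an extension of $X_q/\ell$ by its dual. As $D_2/q=D_1/p$, there is a natural map $X_q/\ell\to\bar F^\eps$, and its kernel and cokernel have dimension $O(L^{-1/5}h)$. Hence the generalized kernel $U_0$ of $u_p$ on $U$ has codimension $O(L^{-1/5}h)$.

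Let $V_0$ be the generalized kernel of $\alpha\beta$ on $V^\eps(D_2,N_2)$. The map $\beta$ respects the Fitting decompositions, so $U_0/\beta V_0$ embeds in the cokernel of $\beta$. By \eqref{eq:diag}, we have $\beta V_0\subseteq\ker\alpha$. Lemma~\ref{lem:ihara} now gives $I^4U_0=0$. Let $r=O(\log L)$ be the least prime not dividing $L\ell$. Then $(T_r-r-1)^4$ has rank $O(L^{-1/5}h)$ on $U$, and hence on $\bar F^\eps$. This contradicts Lemma~\ref{lem:rank}(1) and proves the claim.

Both $N_1$ and $N_2$ exceed $1$. Corollary~\ref{cor:summand} and Lemma~\ref{lem:signs} therefore give
\[ \cE_1\subseteq\cE_2\cup\cE_2\delta_p,\qquad\cE_2\subseteq\cE_1\cup\cE_1\delta_q . \]
Since these sets are cosets, the first inclusion shows that $\cE_1\cap\cE_2$ is either empty or at least half of $\cE_1$. By the claim it is empty. So $\cE_1\delta_p\subseteq\cE_2$ and $\cE_2\delta_q\subseteq\cE_1$. But then $\delta_{D_2}=\delta_{D_1}\delta_p\delta_q$ lies in both $\cE_1$ and $\cE_2$, a contradiction.

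Thus $D_1=D_2$, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Ausblick}\label{sec:questions}

The constant $L_0$ that our proof would give is far beyond the reach of computation. So when $D_1D_2>1$ we do not obtain a list of the exceptional pairs comparable to the tables of \cite{APS}. The example of $X_0^6(13)$ shows that such a list, with genus $1$ included, contains non-isogenous pairs even for $\ell=5$.

The decomposition \eqref{eq:decomp} requires $\ell$ to be odd, and we have no substitute for it at $2$.

\begin{question}
Are there only finitely many pairs of distinct triples with $J_1[2]\cong J_2[2]$?
\end{question}

Our arguments also use the module structure of $J_i[\ell]$. The summand of Proposition~\ref{prop:summand} could conceivably owe its ramification entirely to extension classes.

\begin{question}
Does Theorem~\ref{thm:main} remain true if one assumes only that $J_1[\ell]$ and $J_2[\ell]$ have isomorphic semisimplifications?
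\end{question}

\begin{thebibliography}{GKZ87}
\bibitem[APS26]{APS} N. Ad\v zaga, O. P\u adurariu and F. Saia, \emph{Unexpected isogenies and isomorphisms between quotients of modular and Shimura curves}, arXiv:2611.36132.
\bibitem[BT16]{BT16} B. Bakker and J. Tsimerman, \emph{$p$-torsion monodromy representations of elliptic curves over geometric function fields}, Ann. of Math. 184 (2016).
\bibitem[BC09]{BC09} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[BD96]{BD96} M. Bertolini and H. Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. 126 (1996).
\bibitem[Buz97]{Buz97} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).
\bibitem[DT94]{DT94} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).
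\bibitem[Edi92]{Edi92} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem[Gro87]{Gro87} B. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987).
\bibitem[GKZ87]{GKZ87} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).
\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288 (1972).
\bibitem[HB79]{HB79} D. R. Heath-Brown, \emph{On a paper of Baker and Schinzel}, Acta Arith. 35 (1979).
\bibitem[Hel07]{Hel07} D. Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. 160 (2007).
\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloq. Publ. 53 (2004).
\bibitem[MS21]{MS21} J. Manning and J. Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021).
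\bibitem[Mar18]{Mar18} K. Martin, \emph{Refined dimensions of cusp forms, and equidistribution and bias of signs}, J. Number Theory 188 (2018).
\bibitem[Maz77]{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Maz78]{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem[Ogg83]{Ogg83} A. Ogg, \emph{Real points on Shimura curves}, in Arithmetic and geometry I, Progr. Math. 35 (1983).
\bibitem[Oht14]{Oht14} M. Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014).
\bibitem[PPV26]{PPV} O. P\u adurariu, S. W. Park and J. Voight, \emph{Unexpected primes of good reduction in quotients of modular and Shimura curves}, arXiv:2607.11248.
\bibitem[Ray74]{Ray74} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).
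\bibitem[Rib90]{Rib90} K. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem[RT97]{RT97} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA 94 (1997).
\bibitem[Tat51]{Tat51} T. Tatuzawa, \emph{On a theorem of Siegel}, Jpn. J. Math. 21 (1951).
\bibitem[Voi21]{Voi21} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288 (2021).
\bibitem[Yoo19]{Yoo19} H. Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1409.8342.
\end{thebibliography}
\end{document}
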